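\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\P{\mathbb P_{\mathbb C}}
\def\PSL{{\rm PSL}}
\def\SL{{\rm SL}}
\def\Heis{{\rm Heis}(3,\C)}
\def\Kul{{\rm Kul}}
\def\Ad{\operatorname{Ad}}
\def\rank{\operatorname{rank}}
\def\Ker{\operatorname{Ker}}
\def\fL{{\mathfrak L}}
\def\K{{\mathcal K}}
\def\T{{\mathcal T}}

\title[Discrete parabolic groups: a short proof]{A short proof of the classification of discrete parabolic groups in $\PSL(3,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 37F99, Secondary 30F40, 20H10, 22E25}

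\begin{document}

\begin{abstract}
Barrera, Cano, Navarrete and Seade classified the purely parabolic discrete subgroups of $\PSL(3,\C)$ and showed that their Kulkarni limit set is a line, a cone of lines over a circle, or all of $\P^2$. We give a short, self-contained proof of their theorem. The vanishing of a discriminant makes these groups virtually triangular, and one contraction argument reduces the problem to subgroups of the Heisenberg group. For these we prove a single formula that gives the limit set in terms of the real span of the logarithms of the elements. The list of families then follows by comparing ranks.
\end{abstract}

\maketitle

\section*{Introduction}

Poincar\'e's division of M\"obius transformations into elliptic, parabolic and loxodromic ones has a counterpart in $\PSL(3,\C)$, see \cite{CNS}. An element of this group is \emph{parabolic} if its lifts to $\SL(3,\C)$ are not diagonalizable and all their eigenvalues have modulus one. A subgroup is \emph{purely parabolic} if all its non-trivial elements are parabolic. In $\PSL(2,\C)$ such a group is conjugate to a group of translations. In $\PSL(3,\C)$ there are many more, since every subgroup of the group $\Heis$ of unipotent upper triangular matrices is an example.

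Barrera, Cano, Navarrete and Seade \cite{BCNS} sorted the discrete ones into five families, whose definitions are recalled in Section \ref{s:families}:
\begin{itemize}
\item elliptic groups;
\item torus groups;
\item dual torus groups, of types I, II and III;
\item Inoue groups, Kleinian or not, and extended Inoue groups;
\item Abelian Kodaira groups $\K_0$, and extended Kodaira groups $\K_1,\dots,\K_5$.
\end{itemize}
We say that $G$ is \emph{virtually conjugate} to $H$ if a subgroup of finite index in $G$ is conjugate to $H$. The purpose of this article is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 0.1]{BCNS}}]\label{t:main}
Let $G\subset\PSL(3,\C)$ be a non-trivial purely parabolic discrete group. Then:
\begin{enumerate}
\item $G$ is virtually conjugate to an elliptic group or to a subgroup of $\Heis$. The group $\Heis$ is itself purely parabolic.
\item The Kulkarni limit set $\Lambda_\Kul(G)$ is a line, a cone of lines over a circle, or $\P^2$. Moreover:
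\begin{enumerate}
\item It is a line if and only if $G$ is virtually conjugate to an elliptic group, a torus group, a dual torus group of type I, an Abelian Kodaira group or a group $\K_1$.
\item It is a cone of lines over a circle if and only if $G$ is virtually conjugate to a dual torus group of type II, a Kleinian Inoue group or a group $\K_2$.
\item It is $\P^2$ if and only if $G$ is virtually conjugate to a dual torus group of type III, a non-Kleinian Inoue group, an extended Inoue group, or a group $\K_3$, $\K_4$ or $\K_5$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The lists are understood up to finite index, as they are in \cite[Theorems 3.1 and 3.2]{BCNS}; Remark \ref{r:index} shows that this is necessary.

The proof in \cite{BCNS} obtains an invariant flag from results on strongly irreducible groups and the Tits alternative. It then treats ellipto-parabolic elements case by case, bounds ranks by means of the obstructor dimension, and computes the limit set of each family separately from limits of pseudo-projective maps. We know of no other proof; the later papers \cite{BCNS2,To} build on this one.

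Here part (1) takes about a page. For part (2) we compute the limit set before classifying the groups. Let $\ell_\infty$ be the line through $e_1$ and $e_2$, and call a subgroup of $\Heis$ \emph{normalized} unless it is a dual torus group that meets the center of $\Heis$ trivially. Every non-trivial discrete subgroup is conjugate to a normalized one (Subsection \ref{ss:torus}).

\begin{theorem}\label{t:formula}
Let $G\subset\Heis$ be discrete and normalized. Let $V$ be the real span of $\log G$, and let $V_0$ be the subspace of matrices in $V$ whose $(2,3)$ entry is zero. For $X\in V_0\setminus\{0\}$ let $\ell_X$ be the line of fixed points of $\exp X$. Then
\[
\Lambda_\Kul(G)=\ell_\infty\cup\bigcup_{X\in V_0\setminus\{0\}}\ell_X ,
\]
and every point of this set is non-wandering.
\end{theorem}

The three shapes in Theorem \ref{t:main} are thus the three possible images in $\P^1$ of a non-zero real subspace of $\C^2$. The rank bounds of \cite[Theorem 0.3]{BCNS} and the maximality of the Kulkarni region follow at once (Corollary \ref{c:rank}). We do not discuss the Conze--Guivarc'h limit set, which is the subject of a separate theorem in \cite{BCNS}.

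Several of the ideas we use have earlier sources. The space $V$ is the Lie algebra of the Malcev closure of $G$ \cite{Ma}, and Lemma \ref{l:lattice} is the two-step case of Moore's theorem that a lattice in a simply connected nilpotent Lie group is commensurable with the exponential of an additive lattice \cite{Mo}. A variant of that lemma is used in \cite{BCNS} to bound the rank by $6$. The contraction in Section \ref{s:LK} is modeled on the Zassenhaus lemma. Lemma \ref{l:proper} is an instance of the principle that a two-step nilpotent group acts properly where its stabilizers are compact, proved by Nasrin \cite{Na} following a conjecture of Lipsman \cite{Li}. The families, their normal forms, the trichotomy for subspaces of $\C^2$ and the use of commutators to constrain the control group come from \cite{BCNS}. Groups whose limit set is one line were studied earlier in \cite{BCN}.

No result of these papers is assumed. Apart from linear algebra, we use only the following textbook facts \cite{Bo,Kn}.
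\begin{itemize}
\item The identity component of a complex linear algebraic group is irreducible and has finite index.
\item A connected solvable subgroup of ${\rm GL}(n,\C)$ is triangularizable (Lie--Kolchin).
\item A non-solvable complex Lie algebra of finite dimension contains a copy of $\mathfrak{sl}_2(\C)$ (a consequence of Levi's theorem). In a non-trivial three-dimensional representation of $\mathfrak{sl}_2(\C)$, the element ${\rm diag}(1,-1)$ has eigenvalues $m,0,-m$, with $m=1$ or $2$.
\end{itemize}

\section{Preliminaries}

\subsection{The Kulkarni limit set}
Let $G\subset\PSL(3,\C)$ be discrete. A point $p$ is a \emph{cluster point} of $GK$, where $K\subset\P^2$, if $g_nq_n\to p$ for some distinct $g_n\in G$ and some $q_n\in K$.

\begin{definition}[\cite{Ku}]
Let $L_0$ be the closure of the set of points with infinite isotropy group. Let $L_1$ be the closure of the set of cluster points of the orbits $Gq$ with $q\notin L_0$, and put $L_{01}=L_0\cup L_1$. Let $L_2$ be the closure of the set of cluster points of $GK$, for $K$ compact and disjoint from $L_{01}$. Then
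\[
\Lambda_\Kul(G)=L_{01}\cup L_2,\qquad \Omega_\Kul(G)=\P^2\setminus\Lambda_\Kul(G).
\]
\end{definition}

All these sets are $G$-invariant, and it is immediate from the definition of $L_2$ that $G$ acts properly discontinuously on $\Omega_\Kul(G)$. The group is \emph{Kleinian} if it acts properly discontinuously on some non-empty invariant open set.

A point is \emph{non-wandering} if each of its neighborhoods $U$ meets $gU$ for infinitely many $g\in G$. Such points form a closed set, which is disjoint from every invariant open set where the action is properly discontinuous.

\begin{lemma}\label{l:kul}
The following hold.
\begin{enumerate}
\item Every cluster point of an orbit lies in $L_{01}$.
\item The points of $L_{01}$ are non-wandering, and every non-wandering point lies in $\Lambda_\Kul(G)$.
\item If $G$ acts properly discontinuously outside a closed invariant set $C$, then $L_{01}\subset C$. If moreover $L_{01}=C$, then $\Lambda_\Kul(G)=C$.
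\item If $G_0$ has finite index in $G$, then $\Lambda_\Kul(G_0)=\Lambda_\Kul(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An orbit in $L_0$ clusters in $L_0$, and any other orbit clusters in $L_1$.

(2) Points with infinite isotropy are non-wandering. So are cluster points of orbits, since $g_nq,g_mq\in U$ implies that $g_mg_n^{-1}U$ meets $U$. A non-wandering point outside $L_{01}$ has a compact neighborhood $K$ disjoint from $L_{01}$, and it is a cluster point of $GK$.

(3) Points outside $C$ have finite isotropy. If $K$ is a point of $C$, or a compact set disjoint from $C$, then $GK$ clusters only in $C$. Both claims follow.

(4) The two groups have the same $L_0$. Write $G=G_0g_1\cup\dots\cup G_0g_m$. The cluster points of $GK$ are those of the sets $G_0(g_iK)$. Hence the two groups have the same $L_1$, and then the same $L_2$.
\end{proof}

\subsection{The Heisenberg group}
We write the elements of the Lie algebra $\mathfrak h$ of $\Heis$ as
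\[
X=(a,c,t)=\begin{pmatrix}0&a&t\\0&0&c\\0&0&0\end{pmatrix},
\qquad\text{so that}\qquad
\exp X=\begin{bmatrix}1&a&t+ac/2\\0&1&c\\0&0&1\end{bmatrix}.
\]
The map $\exp$ is a homeomorphism from $\mathfrak h$ onto $\Heis$, and
\begin{equation}\label{e:bch}
[X,X']=(0,0,ac'-a'c),\qquad \exp X\exp X'=\exp\bigl(X+X'+\tfrac12[X,X']\bigr).
\end{equation}
In particular, the commutator of $\exp X$ and $\exp X'$ is $\exp[X,X']$. The center $Z$ of $\Heis$ consists of the elements $h_w=\exp(0,0,w)$, $w\in\C$. On $\C^2=\{[x:y:1]\}=\P^2\setminus\ell_\infty$ the action is
\begin{equation}\label{e:action}
(\exp X)(x,y)=\bigl(x+a(y+c/2)+t,\ y+c\bigr).
\end{equation}
We regard $a$ and $c$ also as morphisms $\Heis\to\C$. For a subgroup $G$, the group $\Pi(G)=c(G)$ is its \emph{control group}, and $\Ker(G)$ denotes the kernel of $c$ in $G$.

\begin{lemma}\label{l:lattice}
Let $G\subset\Heis$ be discrete. Let $M$ be the additive group generated by $\log G$, and let $V$ be its real span. Then $2M\subset\log G$, so $M$ is a lattice in $V$. Also $[V,V]\subset V$, and there is a compact set $B\subset Z$ with $\exp[V,V]\subset(G\cap Z)B$.
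\end{lemma}

\begin{proof}
Brackets of elements of $\log G$ lie in the additive group $\log(G\cap Z)$, and they span $[V,V]$ over $\R$. This gives the last sentence. Since $\log G=-\log G$, each $X\in M$ is a sum $X_1+\dots+X_m$ with $X_i\in\log G$. Put $Y=\sum_{i<j}[X_i,X_j]$. By \eqref{e:bch}, the element $g=\exp X_1\cdots\exp X_m$ equals $\exp(X+Y/2)$. Hence $\exp 2X=g^2\exp(-Y)\in G$. As $\log G$ is discrete, so is $M$.
\end{proof}

\section{The families of purely parabolic discrete groups}\label{s:families}

We recall the families of \cite[Section 2]{BCNS}. Below, $W\subset\C$ and $\fL\subset\C^2$ are non-zero discrete additive groups, and
\[
\mathfrak g=\begin{bmatrix}1&1&0\\0&1&1\\0&0&1\end{bmatrix},\qquad
\gamma(\alpha,\beta,z)=\begin{bmatrix}1&\alpha+z&\beta\\0&1&z\\0&0&1\end{bmatrix}.
\]
Every $g\in\Heis$ with $a(g)c(g)\ne0$ is conjugate to $\mathfrak g$ by an upper triangular matrix: use the basis $(g-1)^2e_3,\ (g-1)e_3,\ e_3$. Such a conjugation preserves $\Heis$ and multiplies $a$ and $c$ by non-zero constants.

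\subsection{Elliptic groups}
Given a morphism $\mu:W\to\mathbb S^1$, set
\[
{\rm Ell}(W,\mu)=\left\{\begin{bmatrix}1&w&0\\0&1&0\\0&0&\mu(w)^{-3}\end{bmatrix}:w\in W\right\}.
\]

\begin{lemma}\label{l:ell}
The limit set of an elliptic group is the line $\ell$ through $e_1$ and $e_3$, and it equals $L_{01}$.
\end{lemma}

\begin{proof}
On $\P^2\setminus\ell=\{[x:1:y]\}$ the action is $(x,y)\mapsto(x+w,\mu(w)^{-3}y)$, which is properly discontinuous. Each non-trivial element acts on $\ell$ as a rotation, so a sequence of its distinct powers tends to the identity on $\ell$. Now apply Lemma \ref{l:kul}(1) and (3).
\end{proof}

\subsection{Torus and dual torus groups}\label{ss:torus}
These are, respectively,
\[
\T(\fL)=\left\{\begin{bmatrix}1&0&u\\0&1&v\\0&0&1\end{bmatrix}:(u,v)\in\fL\right\},\quad
\T^*(\fL)=\left\{\begin{bmatrix}1&u&v\\0&1&0\\0&0&1\end{bmatrix}:(u,v)\in\fL\right\}.
\]
Both $\fL$ and $\T^*(\fL)$ are said to be of \emph{type I} if $\fL$ lies in a complex line, of \emph{type II} if $\fL$ is generated by a $\C$-basis of $\C^2$, and of \emph{type III} if $\rank\fL\geq3$. Conjugation by ${\rm diag}(1,A)$, with $A\in{\rm GL}(2,\C)$, replaces $\fL$ by $\fL A^{-1}$. It preserves the type, and for a suitable $A$ the new group is normalized.

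\subsection{Inoue groups}
An \emph{Inoue group} is a discrete group $\langle\T^*(\fL),\gamma(\alpha,\beta,z)\rangle$ with $\fL$ of type II and $z\neq0$. An \emph{extended Inoue group} is a discrete group $\langle\T^*(\fL),\mathfrak g,\gamma(\alpha,\beta,z)\rangle$ with $\fL$ of type III and $z\notin\R$.

\subsection{Kodaira groups}
An \emph{Abelian Kodaira group} $\K_0$ is a non-trivial discrete subgroup of $\Heis$ on which $a=c$. An \emph{extended Kodaira group} is a discrete group
\[
\langle\, h_w\ (w\in W),\ \mathfrak g,\ \gamma_1,\dots,\gamma_{r-1}\rangle,\qquad \gamma_j=\gamma(\alpha_j,\beta_j,z_j),
\]
where $1,z_1,\dots,z_{r-1}$ are linearly independent over $\Q$, the $\alpha_j$ are not all zero, and
\begin{equation}\label{e:rel}
\alpha_j\in W,\qquad \alpha_iz_j-\alpha_jz_i\in W\qquad\text{for all } i,j.
\end{equation}
These relations say that the commutators of the generators lie in $\{h_w:w\in W\}$. This subgroup is therefore $\Ker(G)$, and $\Pi(G)$ has rank $r$. The five types are:
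\begin{itemize}
\item $\K_1$: $r=2$ and $z_1\notin\R$;
\item $\K_2$: $r=2$, $z_1\in\R$ and $\rank W=1$;
\item $\K_3$: $r=2$, $z_1\in\R$ and $\rank W=2$;
\item $\K_4$: $r=3$;
\item $\K_5$: $r=4$.
\end{itemize}
For $\K_4$ and $\K_5$, further conditions on the coefficients are listed in \cite{BCNS}; see Remark \ref{r:side}.

\begin{remark}\label{r:index}
The maps $(x,y)\mapsto(x+1,-y)$ and $(x,y)\mapsto(x,y+1)$ generate a discrete group whose non-trivial elements have unitary eigenvalues and no fixed point in $\C^2$. It is therefore purely parabolic. It is neither Abelian nor unipotent, so it belongs to one of the families only after passing to a subgroup of finite index.
\end{remark}

\section{A Lie--Kolchin theorem for purely parabolic groups}\label{s:LK}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
A unipotent matrix other than the identity is not diagonalizable, so $\Heis$ is purely parabolic. Now let $G$ be purely parabolic and discrete.

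\smallskip\noindent
\emph{Step 1. Triangular form.}
Let $\widehat G\subset\SL(3,\C)$ be the preimage of $G$, and let $H$ be the identity component of its Zariski closure. Each matrix in $\widehat G$ is scalar or non-diagonalizable, so it has a repeated eigenvalue. Hence the discriminant of the characteristic polynomial vanishes on $\widehat G$, and therefore on $H$.

If $H$ were not solvable, its Lie algebra would contain $\mathfrak{sl}_2(\C)$, and $H$ would contain a matrix with the three distinct eigenvalues $e^m,1,e^{-m}$. So $H$ is solvable, and we may assume that it is upper triangular. Let $d_1,d_2,d_3$ be the diagonal entries. The product $(d_1-d_2)(d_1-d_3)(d_2-d_3)$ vanishes on the irreducible variety $H$, so $d_i=d_j$ on all of $H$ for some $i<j$.

The image $G_1$ of $\widehat G\cap H$ has finite index in $G$. We represent each of its elements by the matrix with $d_i=d_j=1$, so that $G_1$ becomes a discrete group of upper triangular matrices. The remaining diagonal entry is a morphism $\nu:G_1\to\mathbb S^1$ with kernel $U=G_1\cap\Heis$. If $\nu(G_1)$ is finite, then $U$ has finite index in $G$ and we are done.

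\smallskip\noindent
\emph{Step 2. The case where $\nu(G_1)$ is infinite.}
Now $\nu(G_1)$ is dense in $\mathbb S^1$, so there is $g\in G_1$ with $0<|\nu(g)-1|<1$. Let $g=g_sg_u$ be its Jordan decomposition. Both factors are upper triangular and $g_u\in\Heis$. After conjugating by an upper triangular matrix, we may assume that $g_s$ is diagonal.

The eigenvalues of $\Ad g$ on $\mathfrak h$ are among $1$ and $\nu(g)^{\pm1}$. They are at distance less than $1$ from $1$, so $(\Ad g-1)^n\to0$ on $\mathfrak h$. On the other hand, $g$ normalizes $U$, so $\Ad g-1$ maps the additive group $M$ generated by $\log U$ into itself. This group is discrete by Lemma \ref{l:lattice}. Hence each $X\in M$ is annihilated by a power of $\Ad g-1$, and so it is fixed by the semisimple part $\Ad g_s$ of $\Ad g$. Thus $U$ commutes with $g_s$.

Let $f\in G_1$. Then $fgf^{-1}=ug$ for some $u\in U$. The element $ug_u\in\Heis$ is unipotent and commutes with $g_s$, so $(ug_u)g_s$ is the Jordan decomposition of $fgf^{-1}$. By uniqueness, $fg_sf^{-1}=g_s$. Since $\nu(g)\ne1$, the only off-diagonal entry of $f$ that can be non-zero is the one in position $(i,j)$. After a permutation of the coordinates, every $f\in G_1$ has the form
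\[
f=\begin{bmatrix}1&w(f)&0\\0&1&0\\0&0&\nu(f)\end{bmatrix}.
\]
The morphism $w:G_1\to\C$ is injective, because the identity is the only diagonalizable element of $G_1$. Its image $W$ is discrete, because $G_1$ is discrete and $\mathbb S^1$ is compact. As $W$ is free Abelian, $\nu\circ w^{-1}=\mu^{-3}$ for some morphism $\mu:W\to\mathbb S^1$. Hence $G_1={\rm Ell}(W,\mu)$.
\end{proof}

\section{Discrete subgroups of $\Heis$}

In this section $G\subset\Heis$ is discrete and normalized; in particular it is non-trivial. The sets $M$ and $V$ are those of Lemma \ref{l:lattice}, and $V_0=\{X\in V:c(X)=0\}$. For a non-zero $X=(a,0,t)\in V_0$ we have
\[
\ell_X=\{[x_1:x_2:x_3]:ax_2+tx_3=0\}.
\]
This line passes through $e_1$, and it equals $\ell_\infty$ exactly when $a=0$. Put
\[
C=\ell_\infty\cup\bigcup_{X\in V_0\setminus\{0\}}\ell_X .
\]
The set $C$ is closed because the unit sphere of $V_0$ is compact. It is $G$-invariant because $\Ad G$ preserves $V_0$.

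\subsection{A discontinuity region}

\begin{lemma}\label{l:proper}
The group $G$ acts properly discontinuously on $\P^2\setminus C$.
\end{lemma}

\begin{proof}
Let $X_n=(a_n,c_n,t_n)\in\log G$ be distinct. Suppose that $p_n=(x_n,y_n)$ tends to $p=(x,y)\in\C^2$ and that $(\exp X_n)p_n$ converges in $\C^2$. It suffices to show that $p\in C$.

By \eqref{e:action}, the sequence $c_n$ has a limit $c_\infty$, and $a_n(y_n+c_n/2)+t_n$ is bounded. Since $M$ is discrete, $|X_n|\to\infty$. Along a subsequence, $X_n/|X_n|$ tends to a unit vector $X=(a,0,t)\in V_0$ with
\[
a(y+c_\infty/2)+t=0 .
\]
In particular $a\neq0$. The real subspace $c(V)$ of $\C$ is closed, so $c_\infty=c(Y)$ for some $Y\in V$. Then
\[
X'=X+\tfrac12[X,Y]=(a,\,0,\,t+ac_\infty/2)
\]
is a non-zero element of $V_0$, and $p\in\ell_{X'}$.
\end{proof}

\subsection{The limit set}

\begin{lemma}\label{l:rec}
We have $C\cap\C^2\subset L_{01}$.
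\end{lemma}

\begin{proof}
Let $p\in\ell_X\cap\C^2$ with $X\in V_0\setminus\{0\}$. Then $a(X)\ne0$, and $\exp(sX)$ fixes $p$ for all $s$. The torus $V/2M$ is compact, so by the pigeonhole principle there are integers $s_n\to\infty$ and vectors $\varepsilon_n\to0$ in $V$ with $s_nX+\varepsilon_n\in2M$. By Lemma \ref{l:lattice} and \eqref{e:bch}, $G$ contains
\[
\exp(s_nX+\varepsilon_n)=\exp(\varepsilon_n)\,\exp\bigl(-\tfrac12[\varepsilon_n,s_nX]\bigr)\,\exp(s_nX).
\]
The middle factor lies in $\exp[V,V]\subset(G\cap Z)B$. Multiplying by elements of $G\cap Z$, we obtain
\[
g_n=\exp(\varepsilon_n)\,\tau_n\exp(s_nX)\in G,\qquad \tau_n\in B .
\]
Note that $|a(g_n)|\to\infty$. Passing to a subsequence, the $g_n$ are distinct and $\tau_n\to\tau\in Z$. As $\tau$ is central,
\[
g_n(\tau^{-1}p)=\exp(\varepsilon_n)\,\tau_n\tau^{-1}p\longrightarrow p .
\]
So $p\in L_{01}$ by Lemma \ref{l:kul}(1).
\end{proof}

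\begin{proof}[Proof of Theorem \ref{t:formula}]
By Lemmas \ref{l:proper} and \ref{l:kul}(3) we have $L_{01}\subset C$.

Suppose first that $a(g)=0$ for some non-trivial $g\in G$. This element fixes $\ell_\infty$ pointwise, so $\ell_\infty\subset L_0$. With Lemma \ref{l:rec} this gives $L_{01}=C$, and the theorem follows from Lemma \ref{l:kul}(2) and (3).

Suppose now that $a$ is injective on $G$. Then $G$ is Abelian, so by \eqref{e:bch} there is $\kappa\in\C$ with $c=\kappa a$ on $V$. We have $\kappa\ne0$ because $G$ is normalized. Hence $a=0$ on $V_0$, and $C=\ell_\infty$.

Take a non-zero $X=(a,c,t)\in\log G$, so that $ac\neq0$, and let $m\in\C$. By \eqref{e:action},
\[
\exp(nX):\ \bigl(-\tfrac n2(am+t),\ m-\tfrac n2c\bigr)\longmapsto\bigl(\tfrac n2(am+t),\ m+\tfrac n2c\bigr).
\]
As $n\to\infty$, both points tend to $[am+t:c:0]$. These limits are dense in $\ell_\infty$. So every point of $\ell_\infty$ is non-wandering, and $\ell_\infty\subset\Lambda_\Kul(G)$.

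It remains to see that $L_2\subset\ell_\infty$. Otherwise some $p=(x,y)\in\C^2$ is a cluster point of $GK$, with $K$ compact and disjoint from $L_{01}$. Taking inverses, we get distinct $g_n\in G$ and points $p_n\to p$ with $g_np_n\to q\in K$. Put $a_n=a(g_n)$, and lift $p_n,p$ to vectors $\hat p_n,\hat p\in\C^3$ with last coordinate $1$. Then
\[
|g_n\hat p_n-g_n\hat p|=o(1+|a_n|).
\]
The last two coordinates of $g_n\hat p$ are $y+\kappa a_n$ and $1$, so $|g_n\hat p|$ is at least a positive constant times $1+|a_n|$. Therefore $g_np\to q$ as well. By Lemma \ref{l:kul}(1) we get $q\in L_{01}$, a contradiction.
\end{proof}

To read off the shape of the limit set, put
\[
k=\rank\Ker(G),\qquad r=\rank\Pi(G),\qquad \delta=\dim_\R c(V),\qquad d=\dim_\R V_0 .
\]
The map $c$ sends $M$ onto $\Pi(G)$, and its kernel $M_0$ satisfies $2M_0\subset\log\Ker(G)\subset M_0$. So $\dim_\R V=\rank M=k+r$, and
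\begin{equation}\label{e:dim}
d=k+r-\delta .
\end{equation}

\begin{corollary}\label{c:shape}
If $a=0$ on $V_0$, then $\Lambda_\Kul(G)$ is a line. Otherwise $d\ge2$, and $\Lambda_\Kul(G)$ is a cone of lines over a circle if $d=2$, and all of $\P^2$ if $d\geq3$.
\end{corollary}

\begin{proof}
The first claim is immediate from Theorem \ref{t:formula}. Suppose that $a(X)\ne0$ for some $X\in V_0$. Then $V_0$ also contains a non-zero central vector. If $G$ is a dual torus group, this holds because $G$ is normalized; otherwise take $[X,Y]$ with $Y\in V$ and $c(Y)\ne0$. So $\ell_\infty$ is one of the lines $\ell_X$, and $V_0$, viewed in $\C^2$ through the coordinates $(a,t)$, contains a $\C$-basis. The lines through $e_1$ are parametrized by $[a:t]\in\P^1$. If $d=2$, the image of $V_0\setminus\{0\}$ in $\P^1$ is a circle. If $d\ge3$, then $V_0$ meets every complex line of $\C^2$ through $0$ non-trivially, and the image is $\P^1$.
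\end{proof}

\begin{corollary}\label{c:rank}
The set $\Omega_\Kul(G)$ is the largest invariant open set on which $G$ acts properly discontinuously. In particular, $G$ is Kleinian if and only if $\Lambda_\Kul(G)\neq\P^2$. Moreover $k+r\le6$, and $k+r\le4$ if $G$ is Kleinian.
\end{corollary}

\begin{proof}
The first two claims hold because the limit set consists of non-wandering points. For the last, $k+r=d+\delta$ with $\delta\le2$ and $d\le4$, and Corollary \ref{c:shape} gives $d\le2$ in the Kleinian case.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}(2)}
By part (1) and Lemmas \ref{l:kul}(4) and \ref{l:ell}, it is enough to treat normalized discrete groups $G\subset\Heis$. We distinguish three cases. In each one we compute the limit set of every group in that case and identify its family. Each group of Section \ref{s:families} falls into the case in which its family appears, so this proves both directions of (a), (b) and (c).

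Let $W=\{w:h_w\in G\}$, a discrete subgroup of $\C$. Let $\Gamma\subset\C^2$ be the image of $G$ under $(a,c)$, and put $\omega((a,c),(a',c'))=ac'-a'c$. Taking commutators gives
\begin{equation}\label{e:omega}
\omega(\Gamma,\Gamma)\subset W ,
\end{equation}
and $G$ is Abelian if and only if $\omega$ vanishes on $\Gamma$.

\smallskip\noindent
\emph{Case 1. $G$ is Abelian.}
Then $\Gamma$ lies in a complex line.

If $c=0$ on $G$, then $G=\T^*(\fL)$ and $V_0$ is the real span of $\fL$. By Corollary \ref{c:shape}, the limit set is a line for type I, a cone over a circle for type II, and $\P^2$ for type III.

Otherwise $a=\lambda c$ on $V$ for some $\lambda\in\C$. Then $a=0$ on $V_0$, and the limit set is a line. If $\lambda=0$, then $G$ is a torus group. If $\lambda\ne0$, conjugation by ${\rm diag}(\lambda^{-1},1,1)$ turns $G$ into an Abelian Kodaira group.

\smallskip\noindent
\emph{Case 2. $G$ is not Abelian and $\Ker(G)\not\subset Z$.}
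Write $\Ker(G)=\T^*(\fL)$ and $A=a(\Ker(G))$. Both $A$ and $\Pi(G)$ are non-zero, and by \eqref{e:omega} the product of an element of $A$ and an element of $\Pi(G)$ lies in $W$. Hence $A$ and $\Pi(G)$ are discrete, and their ranks are at most $\rank W\le2$. It follows that $r=\delta$ and
\[
d=k=\rank A+\rank W\ \geq\ 1+r .
\]
Since $a\neq0$ on $V_0$, the limit set is a cone over a circle if $k=2$, and $\P^2$ if $k\ge3$. There are three possibilities.

(i) $k=2$. Then $r=1$, so $G=\langle\T^*(\fL),\gamma\rangle$, where $c(\gamma)$ generates $\Pi(G)$. The group $\fL$ has rank $2$ and contains a $\C$-basis, so it is of type II. Thus $G$ is an Inoue group, and it is Kleinian by Corollary \ref{c:rank}.

(ii) $k\ge3$ and $r=1$. Again $G=\langle\T^*(\fL),\gamma\rangle$; put $z=c(\gamma)$. Now $\rank W=2$. Choose $u=(u_1,u_2)\in\fL$ with $u_1\ne0$, and choose $v=(v_1,v_2)\in\fL$ as follows. If $\rank A=1$, take $v_1=0$ and $v_2\in W\setminus\R u_1z$. If $\rank A=2$, take $v_1\notin\R u_1$, and add to $v$ an element of $\{0\}\times W$, if necessary, so that $v\notin\C u$. In both cases $\fL'=\Z u+\Z v$ is of type II, and the vectors $u$, $v$, $(0,u_1z)$, $(0,v_1z)$ generate a group of rank $k$. The last two correspond to commutators with $\gamma$. So the Inoue group $\langle\T^*(\fL'),\gamma\rangle$ has finite index in $G$. Its limit set is $\P^2$, so it is not Kleinian.

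(iii) $r=2$, which forces $k\geq3$. Lift a basis of $\Pi(G)$ to $g_0,g_1\in G$. Multiplying $g_0$ by an element of $\Ker(G)$ if necessary, we may assume that $a(g_0)\ne0$, and after conjugation that $g_0=\mathfrak g$. Then $g_1=\gamma(\alpha,\beta,z)$ with $z\notin\R$, and $G$ is an extended Inoue group.

\smallskip\noindent
\emph{Case 3. $G$ is not Abelian and $\Ker(G)\subset Z$.}
Now $k=\rank W\in\{1,2\}$, and $c$ maps $\Gamma$ isomorphically onto $\Pi(G)$. Choose $u,v\in\Gamma$ with $\omega(u,v)\ne0$. By \eqref{e:omega}, the linear automorphism $\xi\mapsto(\omega(\xi,u),\omega(\xi,v))$ of $\C^2$ maps $\Gamma$ into $W\times W$. Hence
\begin{equation}\label{e:gamma}
\Gamma\ \text{is discrete}\qquad\text{and}\qquad 2\le r\le2k\le4 .
\end{equation}

Lift a basis of $\Gamma$ to $g_0,\dots,g_{r-1}\in G$. All these elements have $c\ne0$, and one of them, say $g_0$, has $a\ne0$. After conjugation, $g_0=\mathfrak g$ and $g_j=\gamma(\alpha_j,\beta_j,z_j)$ for $j\geq1$. Then \eqref{e:omega} is exactly \eqref{e:rel}, and some $\alpha_j$ is non-zero because $G$ is not Abelian. So $G$ is an extended Kodaira group.

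The image of $V$ under $(a,c)$ is the real span of $\Gamma$. By \eqref{e:gamma} it has dimension $r$, so the kernel of $c$ on it has dimension $r-\delta$. Thus $a=0$ on $V_0$ if and only if $r=\delta$. By \eqref{e:dim}, \eqref{e:gamma} and Corollary \ref{c:shape}, the possibilities are the following.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|l}
r&\delta&k&d&\text{type}&\Lambda_\Kul(G)\\ \hline
2&2&1\text{ or }2&k&\K_1&\text{a line}\\
2&1&1&2&\K_2&\text{a cone of lines over a circle}\\
2&1&2&3&\K_3&\P^2\\
3&\le2&2&\ge3&\K_4&\P^2\\
4&2&2&4&\K_5&\P^2
\end{array}
\]
This completes the proof of Theorem \ref{t:main}. \qed

\begin{remark}\label{r:side}
The description of $\K_4$ and $\K_5$ in \cite{BCNS} has two further kinds of conditions. The first consists of explicit formulas for the coefficients, imposed there to secure discreteness. They are not needed for this purpose: as in \eqref{e:gamma}, the relations \eqref{e:rel} make $\Gamma$ discrete, and then $G$ is discrete because $W$ is.

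The second asks that no real line through $0$ contain a subgroup of rank $3$ of $\Pi(G)$. This is automatic. Suppose that $\Gamma'\subset\Gamma$ has rank $3$ and that $c(\Gamma')$ lies in a real line. The morphism $\omega:\bigwedge^2\Gamma'\cong\Z^3\to W$ has non-zero kernel, and every element of $\bigwedge^2\Q^3$ is decomposable. So there are $\Q$-independent $u,v\in\Gamma'$ with $\omega(u,v)=0$. Then $v=\lambda u$ with $\lambda=c(v)/c(u)$ real, which contradicts the discreteness of $\Gamma$.
\end{remark}

\begin{remark}
We did not compute $\Omega_\Kul$ through the equicontinuity region, because the two sets can differ. The elements of the Kleinian Inoue group $\langle\T^*(\Z^2),\gamma(i-1,0,1)\rangle$ are the maps
\[
(x,y)\mapsto\Bigl(x+(j+mi)y+l+jm+\tbinom m2i,\ y+m\Bigr),\qquad j,l,m\in\Z .
\]
Given $y_0\notin\R$, write $y_0=-(\lambda+i/2)/\kappa$ with $\kappa,\lambda$ real, and take $j=\lfloor\kappa m^2\rfloor$ and $l=\lfloor\lambda m^2\rfloor-jm$. The resulting maps have the form
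\[
g_m(x,y)=(x+a_m(y-y_m),\ y+m),\qquad a_m\sim\kappa m^2,\quad y_m\to y_0 .
\]
So $g_m(x,y)\to e_1$ for $y\ne y_0$, while $g_m(x,y_m)\to e_2$. Hence the equicontinuity region is empty, although $\Omega_\Kul=\C\times(\C\setminus\R)$ by Theorem \ref{t:formula}. The equality of the two regions stated for Kleinian Inoue groups in \cite[Section 2.4]{BCNS} therefore fails for this group. That equality is not part of Theorem \ref{t:main}.
\end{remark}

\end{document}
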